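\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\VE{\varepsilon}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\fm{{\mathfrak m}}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\dv{\mathop{\rm div}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\cqfd{\hfill$\blacksquare$}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}

\title{The critical growth of the potential\\ for the Kato smoothing effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in dimension $n\ge3$ the critical growth of a time independent
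potential for the $\frac12$-smoothing effect is $|x|^{2n}$ and not $|x|^2$.
For a potential growing like $|x|^m$, a suitable Gaussian perturbation of lower
order almost surely raises the exponent $\frac1m$ of Yajima-Zhang and
Robbiano-Zuily to $\frac12$ if $m<2n$, and as close as we wish to $\frac nm$ if
$m\ge 2n$. No potential with this growth does better.
\end{abstract}

\section{Introduction}

This paper determines how much of the Kato smoothing effect can survive in a
superquadratic potential. We say that a self adjoint operator $H=-\Delta+V(x)$ on
$L^2(\R^n)$ \emph{gains $s$ derivatives} if for all $T>0$ and
$\chi\in C_0^\infty(\R^n)$ there is a constant $C$ with
\begin{equation}\label{gain}
\int_0^T\|\chi\, e^{-itH}u_0\|_{H^s}^2\,dt\le C\|u_0\|_{L^2}^2,\qquad u_0\in L^2(\R^n).
\end{equation}
Yajima and Zhang \cite{YZ1,YZ2} proved that $H$ gains $\frac1m$ derivatives when
$V$ is real, smooth and satisfies, with $m>2$,
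\begin{equation}\label{symb}
|\partial^\alpha V(x)|\le C_\alpha\la x\ra^{m-|\alpha|},\qquad \alpha\in\mathbb N^n,
\end{equation}
\begin{equation}\label{lower}
V(x)\ge c|x|^m-C,\qquad c>0 .
\end{equation}
Robbiano and Zuily \cite{RZ} obtained the same exponent for non trapping metrics
and time dependent potentials, without (\ref{lower}). The number $\frac1m$ comes
from a sojourn time. A particle of energy $E$ moves in a ball of radius
$R\sim E^{1/m}$ and spends at most a fraction $C/R$ of its time on the support
of $\chi$. This bound is attained if the particle comes back at each oscillation,
and $\frac1m$ is indeed sharp when $n=1$ or when $V$ is radial. For an
equidistributed particle the fraction would be $R^{-n}$. To profit from this,
however, one has to follow every solution during a number of oscillations which
is a power of $E$. We shall show that this can be done after adding to $V$ a time
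independent random potential of lower order, and that the resulting exponent is
the best one compatible with (\ref{lower}).

The smoothing effect was found by Kato \cite{K} for the KdV equation. The free
Schr\"odinger equation gains half a derivative by Constantin-Saut \cite{CS},
Sj\"olin \cite{S} and Vega \cite{V}. This remains true for potentials of at most
quadratic growth by Yajima \cite{Y} and Doi \cite{D}; see also Prouff \cite{Pr}.
In the superquadratic case Mizutani \cite{M} used the gain $\frac1m$ to prove
Strichartz estimates, and Thomann \cite{T} showed that smoothing is equivalent
to the decay of spectral projectors. We know of no earlier improvement of
$\frac1m$ for a potential comparable to $|x|^m$.

Our setting is the following.

\head{Assumptions on the potential.} We take $n\ge3$, $m>2$, and a real smooth $V$
satisfying (\ref{symb}) and
\begin{equation}\label{virial}
x\cdot\nabla V(x)\ge c|x|^m\quad\hbox{for large }|x|,\qquad c>0 .
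\end{equation}
This implies (\ref{lower}). It holds for $\la x\ra^m$ and for every polynomial of
degree $m$ whose leading part is positive definite.

\head{The perturbation.} Fix a real $\psi\in C_0^\infty(\R^n)$ with
$\sum_{z\in\Z^n}\psi(x-z)^2=1$, and a radial function
$\Upsilon\in C_0^\infty(|q|<1)$ with $\Upsilon\ge0$ and $\Upsilon(0)>0$. Let
$(w_z)_{z\in\Z^n}$ be independent real centered stationary Gaussian fields with
spectral density $\Upsilon$, that is, with covariance
$\int e^{iq\cdot(x-y)}\Upsilon(q)\,dq$. For $0<\VE<1$ we set
\begin{equation}\label{W}
W(x)=\sum_{z\in\Z^n}\la z\ra^{\beta}\,\psi(x-z)\,w_z\big(\la z\ra^{\frac m2}x\big),
\qquad \beta=\frac{3m-2}4+\VE\,\frac{m+2}4<m .
\end{equation}
By the Borel-Cantelli lemma $W$ is almost surely smooth, with
\begin{equation}\label{Wb}
|\partial^\alpha W(x)|\le C_\alpha\la x\ra^{\beta+\frac m2|\alpha|}\log(2+|x|).
\end{equation}
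In particular $(V+W)/V\to1$ at infinity. Here is the main result.

\begin{thm}\label{T1}
Let $n\ge3$, $m>2$ and let $V$ satisfy (\ref{symb}), (\ref{virial}). Let
$s\le\frac12$ and $s<\frac nm$. There exists $\VE_0>0$ such that for
$0<\VE<\VE_0$ the operator $H=-\Delta+V+W$ almost surely gains $s$ derivatives.
In particular, if $m<2n$ then (\ref{gain}) holds with $s=\frac12$.
\end{thm}

No potential with the same growth, however irregular, gives a larger exponent.

\begin{thm}\label{T2}
Let $n\ge1$ and let $V$ be real, locally bounded and satisfy (\ref{lower}). If
(\ref{gain}) holds for $H=-\Delta+V$ with one $T>0$ and one $\chi\not\equiv0$, then
$s\le\min(\frac12,\frac nm)$.
\end{thm}

Thus for $n\ge3$ there are smooth potentials equivalent to $|x|^m$ with the full
Kato effect if $2<m<2n$, and there are none if $m>2n$. Theorem \ref{T1} follows
from an estimate for narrow spectral windows. Put $n_*=\min(3,\frac{m+6}4)$ if
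$n=3$ and $n_*=\min(n,\frac{m+4}2)$ if $n\ge4$.

\begin{thm}\label{T3}
Let $n$, $m$, $V$ be as in Theorem \ref{T1} and let $1\le\ell<n_*$. There exists
$\VE_0>0$ such that for $0<\VE<\VE_0$ the operator $H=-\Delta+V+W$ almost surely has
the following property. For every $\chi\in C_0^\infty(\R^n)$ there is a constant $C$
with
\[
\big\|\chi\,{\bf 1}\big(|H-E|\le E^{\frac12-\frac\ell m}\big)\big\|_{L^2\to L^2}^2
\le C\,E^{-\frac\ell m},\qquad E\ge1 .
\]
\end{thm}

\begin{rema}\rm
1) On $\R^3$ the quartic oscillator $-\Delta+|x|^4$ gains exactly $\frac14$
derivative (apply the proof of Theorem \ref{T2} to radial functions, for which
the eigenvalue count is one dimensional). After a perturbation of size
$|x|^{\beta}$, with $\beta$ slightly larger than $\frac52$, it gains $\frac12$.

2) Theorem \ref{T3} applies to every eigenfunction. If $n_*=n$, it bounds the
mass of each of them on a fixed ball by $CR^{-\ell}$ with $\ell$ as close to $n$ as
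we wish, whereas equidistribution would give $R^{-n}$.

3) We do not treat $n=2$, nor the endpoint $s=\frac nm$ when $m\ge2n$. The
potential $W$ oscillates at the scale of the wavelength, so $V+W$ satisfies
(\ref{symb}) only for $\alpha=0$. We do not know the best exponent inside the
class (\ref{symb}), (\ref{lower}).
\end{rema}

In units of the wavelength the particle moves in a ball of radius $L=E^{1/2}R$, in
a random medium of strength $\lambda\approx L^{-1/2}$, and we must go far beyond
the kinetic time $\lambda^{-2}$. For homogeneous media such times were reached by
Erd\H os, Salmhofer and Yau \cite{ESY} and by Black, Drogin and Hern\'andez
\cite{BDH}; the recent preprint \cite{A} studies the Anderson model in finite
volume by a flow method. Our background is not translation invariant, and we
need a bound in operator norm with no loss at all. The proof borrows the
following ideas: the matrix Dyson equation (see \cite{AEK}), the method of
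stochastic characteristics \cite{Pa,SW}, the covariance parameter $v$ of
Bandeira, Boedihardjo and van Handel \cite{BBH}, the smallness of a random
potential on the energy shell \cite{SSW,BDH}, and Lloyd's identity \cite{L}.

\section{Proofs of the results}

We begin with the two short proofs. The rest of the section is devoted to
Theorem \ref{T3}.

\head{Proof of Theorem \ref{T1}.}
We may assume $s\ge\frac1m$ and $\chi$ real. Then $\ell=ms$ satisfies
$1\le\ell\le\frac m2$ and $\ell<n$, hence $\ell<n_*$. Let $u$ be a unit vector in the
spectral subspace of $H$ for $[E-1,E+1]$, $E\ge1$. Theorem \ref{T3} gives
$\|\chi u\|^2\le CE^{-s}$, and then
$\|\nabla(\chi u)\|^2\le\Re(Hu,\chi^2u)+C\le CE^{1-s}$. By interpolation
$\|\chi u\|_{H^s}\le C$. For $E\le1$ this is clear. Now write $u_0=\sum_j u_{0,j}$ with
$u_{0,j}={\bf 1}_{[j,j+1)}(H)u_0$, and take $\rho\in C_0^\infty(\R)$ equal to $1$ on
$[0,T]$. By Plancherel's theorem, as in \cite{T}, the left side of (\ref{gain}) is
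at most
\[
\int\|\chi\,\hat\rho(H-\lambda)u_0\|_{H^s}^2\,d\lambda
\le C\int\Big(\sum_j\la\lambda-j\ra^{-2}\|u_{0,j}\|\Big)^2d\lambda\le C\|u_0\|^2 .
\]
\cqfd

\head{Proof of Theorem \ref{T2}.}
Assume $s>0$. Let $(u_j)$ be an orthonormal basis of eigenfunctions, with
eigenvalues $E_j$. By (\ref{gain}) we have $\|\chi u_j\|_{H^s}\le C$. For $k$ large and
$k\le|\xi|\le2k$ put $v_\xi=\bar\chi e^{ix\cdot\xi}$. Since
$(Hv_\xi,v_\xi)\le Ck^2$, there is $C'$ such that
\[
\sum_{E_j\le C'k^2}|\widehat{\chi u_j}(\xi)|^2
=\sum_{E_j\le C'k^2}|(u_j,v_\xi)|^2\ge\tfrac12\|\chi\|^2 .
\]
By (\ref{lower}) and Weyl's bound the sum has $O(k^{n+2n/m})$ terms. Integrating in
$\xi$ we get $k^n\le Ck^{n+2n/m-2s}$, so $s\le\frac nm$. Next,
$\|(H-|\xi|^2)v_\xi\|\le Ck$ gives $|(e^{-itH}v_\xi,v_{\xi'})|\ge c$ for
$0\le t\le c/k$ and $|\xi'-\xi|\le c$. For these $t$ we have
$\|\chi e^{-itH}v_\xi\|_{H^s}\ge ck^s$, and (\ref{gain}) gives $s\le\frac12$. \cqfd

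\head{Proof of Theorem \ref{T3}.}
It is enough to treat one real $\chi$ and large $E$. Put
\[
k=E^{\frac12},\qquad R=E^{\frac1m},\qquad L=kR,\qquad \eta=L^{-1}R^{1-\ell},
\]
so that $R\le\sqrt L\le k$. Let $d=\frac12$ if $n=3$ and $d=1$ if $n\ge4$. The
condition $\ell<n_*$ means that for some $\theta\in(0,\frac14)$
\begin{equation}\label{theta}
R^{\ell-1}\le L^{-2\theta}\min(R^{n-1},L^d).
\end{equation}
We also put $\kappa=L^{-\delta}$. First $\delta>0$ is chosen small, and then $\VE_0$
is chosen small with respect to $\delta$. The positive constants $C,c$ occurring as
exponents do not depend on $\delta$ or $\VE$, and all inequalities are meant for
large $L$. We write $A\prec B$ for $A\le\kappa^{-C}B$. A quantity is
\emph{negligible} if it is $O(L^{-N})$ for all $N$, and an event holds \emph{with
high probability} if its complement has negligible probability. Schatten norms
are written $\|\cdot\|_p$. We fix an even function $\varphi\in C_0^\infty(-2,2)$ with
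$0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$; for a vector, $\varphi(x)$ means
$\varphi(|x|)$.

We take the wavelength $1/k$ as unit of length. Choose $C_0$ such that
$E^{-1}V(x/k)\ge3$ for $|x|\ge C_0L/2$, and set
\[
U(x)=3+\varphi\big(x/(C_0L)\big)\big(E^{-1}V(x/k)-3\big).
\]
By (\ref{symb}) and $k\ge\sqrt L$,
\begin{equation}\label{adm}
\begin{gathered}
|U|\le C,\qquad |\nabla U|\le CL^{-1},\qquad
|\partial^\alpha U|\le C_\alpha L^{-1-\frac{|\alpha|}2}\quad(|\alpha|\ge2),\\
U(x)\le\tfrac12\quad\hbox{for }|x|\le cL .
\end{gathered}
\end{equation}
A real function satisfying (\ref{adm}) with fixed constants will be called
\emph{admissible}. By (\ref{virial}) we have $x\cdot\nabla U\ge c$ where
$|1-U|\le\frac12$. Let $w(x)$ be the sum of the terms with $|z|\le C_0R$ in
$E^{-1}W(x/k)$, and let
\[
\Phi=\varphi(L^{-\VE}D),\quad P_0=-\Delta+U-1,\quad P=P_0+\Phi w\Phi,\quad
\chi_k(x)=\chi(x/k).
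\]
We shall prove that with high probability
\begin{equation}\label{goal}
\|\chi_k\Phi\,\Im(P-i\eta)^{-1}\,\Phi\chi_k\|\le Ck .
\end{equation}

This implies the theorem. Indeed, almost surely (\ref{goal}) then holds at the
energies $E=j^{1/(n+2)}$ for all large integers $j$, and it suffices to treat the
doubled windows $|H-E|\le2E\eta$ centered at these energies. Let $u$ be a unit
vector of such a window, rescaled. It is a combination of $O(L^C)$
eigenfunctions. By (\ref{Wb}) the potential $E^{-1}(V+W)(x/k)$ is larger than $2$
for $|x|\ge C_0L/2$, and each of its derivatives is bounded for $|x|\le2C_0L$. By
Agmon's estimates the eigenfunctions are negligible, with any polynomial weight,
on $|x|\ge\frac34C_0L$. By elliptic regularity they are bounded in
$H^N(|x|<\frac32C_0L)$ for every $N$. Hence $(1-\Phi)u$ and $(\Phi w\Phi-w)u$ are
negligible, and $\|(P-i\eta)u\|\le4\eta$. Therefore
\[
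\|\chi_k\Phi u\|^2\le16\eta^2\|\chi_k\Phi(P-i\eta)^{-1}\|^2\le Ck\eta=CE^{-\ell/m}.
\]

The probabilistic part of the proof of (\ref{goal}) is contained in the next two
lemmas. In them the $\mathsf B_j$ are independent real Brownian motions. The first
lemma is a standard form of the non commutative Burkholder inequality.

\begin{lem}\label{mart}
Let $Y_j(s)$ be adapted operators such that $\sum\|Y_j\|_2^2\le L^C$ and
$\|\sum Y_j^*Y_j\|+\|\sum Y_jY_j^*\|\le y(s)$, where $y\ge L^{-C}$ is deterministic.
For each $t\le1$, with high probability,
\[
\sup_{t'\le t}\Big\|\sum_j\int_0^{t'}Y_j\,d\mathsf B_j\Big\|
\le L^{\VE/8}\Big(\int_0^ty\Big)^{1/2}.
\]
\end{lem}

\head{Proof.}
Passing to $2\times2$ matrices we may assume $Y_j=Y_j^*$. Call the martingale $N_s$
and let $p$ be an integer. It\^o's formula and H\"older's inequality give
\[
\frac d{ds}\,\mathbb E\tr N^{2p}\le 2p^2\,\mathbb E\tr\Big(N^{2p-2}\sum Y_j^2\Big)
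\le C_pL^{C/p}\,y\,(\mathbb E\tr N^{2p})^{1-\frac1p}.
\]
We integrate, take $p$ large, and apply Doob's inequality. \cqfd

\medskip
The second lemma is the heart of the proof. It says that a Gaussian perturbation
may be replaced by a deterministic absorbing term $\Sigma$.

\begin{lem}\label{flow}
Let $L^\VE\le\Lambda\le L$ and $L^{-1}\le\tau_1\le1$. Let $h=h^*$, $0\le\Pi\le1$ and
$\Sigma$ be bounded operators on a Hilbert space, with $J=\Im\Sigma\ge0$ and
\begin{equation}\label{H1}
\|u\|\le2\|hu\|+2\|\Pi u\|\ \hbox{ for all }u,\qquad
\Pi\le\Lambda J+10^{-3},\qquad \|\Sigma\|\le10^{-2}.
\end{equation}
(i) The inverse $M=(h-i\tau_1\Pi-\Sigma)^{-1}$ exists and $\|M\|\le C\Lambda$.

\noindent(ii) Let $A_j$ be self adjoint operators, $\cS[B]=\sum A_jBA_j$, and let $b$
be an operator with $0\le b\le\Lambda$. Put $\lambda_*=\Lambda^{-C_*}$, where $C_*$ is
a large absolute constant. Assume that
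\begin{equation}\label{H2}
\Sigma=\cS[M],\qquad \|\cS[I]\|\le L^{-\VE/2},\qquad \tr\cS[I]\le L^C,
\end{equation}
\begin{equation}\label{H3}
v^2:=\sup_{\sum|c_j|^2=1}\Big\|\sum c_jA_j\Big\|_2^2\le\lambda_*\tau_1,
\end{equation}
\begin{equation}\label{H4}
\cS[MbM^*+M^*bM]\le\lambda_*(b+\tau_1).
\end{equation}
If $X=\sum g_jA_j$ with independent standard Gaussian variables $g_j$, then with high
probability
\[
\big\|b^{\frac12}\big((h+X-i\tau_1\Pi)^{-1}-M\big)b^{\frac12}\big\|\le1 .
\]
\end{lem}

\head{Proof.}
In this proof the exponents $C$ of $\Lambda$ are absolute and independent of $C_*$.
For $0\le t\le1$ set
\[
X_t=\sum\mathsf B_j(t)A_j,\qquad
G=G_t=\big(h+X_t-i\tau_1\Pi-(1-t)\Sigma\big)^{-1},
\]
and $\tau=\tau_t=1-t+\tau_1$, $Z=\tau_1\Pi+(1-t)J$.

1) Suppose $\|X_t\|\le10^{-2}$ and let $f=(h+X_t-i\tau_1\Pi-(1-t)\Sigma)u$. By
(\ref{H1}) we have $\|u\|^2\le9\|f\|^2+36(\Pi u,u)$, and then
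$\|u\|^2\le10\|f\|^2+40\Lambda(Ju,u)$. A convex combination of the two gives
\[
\|u\|^2\le10\|f\|^2+40\Lambda\tau^{-1}(Zu,u),\qquad (Zu,u)=-\Im(f,u).
\]
The adjoint satisfies the same inequality. So $G$ exists, $\Im G=G^*ZG=GZG^*$, and
\begin{equation}\label{ward}
G^*G,\ GG^*\le10+40\Lambda\tau^{-1}\Im G,\qquad \|G\|\le C\Lambda/\tau .
\end{equation}
For $t=0$ this is (i).

2) We introduce
\[
\cD_t=\cS[G]-\Sigma,\quad F_t=\cS[GbG^*],\quad F'_t=\cS[G^*bG],\quad
\cG_t=b^{\frac12}Gb^{\frac12},
\]
and we stop the process as soon as one of the inequalities
\begin{equation}\label{stop}
\|X_t\|<10^{-2},\quad\|\cD_t\|<\tfrac12\Lambda^{-2},\quad\|F_t\|+\|F_t'\|<1,\quad
\|\cG_t-\cG_0\|<1
\end{equation}
fails. They hold at $t=0$. We must show that with high probability the process is
never stopped. Up to the stopping time $\cS[\Im G]\le J+\frac12\Lambda^{-2}$ and
$\|\cG_t\|\le C\Lambda^2$. Hence (\ref{ward}) gives
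\begin{equation}\label{apr}
\|Gb^{\frac12}\|^2+\|G^*b^{\frac12}\|^2+\|B\|+\|\cS[B^*B]\|\le\Lambda^C/\tau
\end{equation}
for every $B$ in the set $\mathcal B=\{G,\,G^*,\,GbG^*,\,G^*bG\}$.

We need one inequality with a sharp constant. Put $Q=J+\Lambda^{-2}$. Since
$(1-t)GJG^*\le\Im G$, (\ref{ward}) yields
\[
(1-t)\,GQG^*\le(1+40/\Lambda)\Im G+10\Lambda^{-2}.
\]
It also yields $\cS[GQG^*]\le\Lambda/\tau_1$. The same holds with $G$ and $G^*$
exchanged. Therefore
\begin{equation}\label{rate}
\cS[GQG^*],\ \cS[G^*QG]\le r(t)Q,\qquad
r(t)=\min\Big(\frac{1+40/\Lambda}{1-t},\frac{\Lambda^3}{\tau_1}\Big).
\end{equation}
We have $\int_0^1r\le C\log L$ and $\exp\int_s^tr\le C\Lambda^3\tau_s/\tau_t$. By
Gronwall's lemma, for a bounded function $\phi\ge0$ and a constant $A$,
\begin{equation}\label{gron}
\phi(t)\le\frac A{\tau_t}+\int_0^t(1+r)\phi\ \hbox{ for all }t
\quad\Longrightarrow\quad\phi(t)\le\Lambda^4\frac A{\tau_t}.
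\end{equation}

3) Let $Y_j=\cS[B_1A_jB_2]$. Then
$(Y_ju,e)=\tr\big(A_j\sum_i(B_2A_iu)(A_ie)^*B_1\big)$. Note that $v^2$ is the norm of
the Gram matrix $(\tr A_iA_{i'})$. Summing over $j$ and over $e$ in an orthonormal
basis we obtain
\begin{align*}
\sum_j\|Y_ju\|^2
&\le v^2\|B_1\|^2\sum_{i,i'}(B_2A_iu,B_2A_{i'}u)\tr(A_iA_{i'})\\
&\le v^4\|B_1\|^2\,(\cS[B_2^*B_2]u,u).
\end{align*}
This applies also to $Y_j^*=\cS[B_2^*A_jB_1^*]$. If $B_1,B_2\in\mathcal B$, we can
thus use Lemma \ref{mart} with $y=\Lambda^C(\lambda_*\tau_1)^2\tau^{-3}$, at the
$O(\log L)$ times where $\tau_t/\tau_1$ is a power of $2$. With high probability, up
to the stopping time,
\begin{equation}\label{cross}
\Big\|\sum_j\int_0^t\cS[B_1A_jB_2]\,d\mathsf B_j\Big\|\le\Lambda^C\lambda_*\tau_1/\tau_t .
\end{equation}

4) It\^o's formula reads
\begin{equation}\label{ito}
dG=-G\,dX_t\,G+G\cD G\,dt .
\end{equation}
Let $\|B\|_Q=\|Q^{-1/2}BQ^{-1/2}\|$, so that $\|B\|\le\|B\|_Q\le\Lambda^2\|B\|$. The
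Cauchy-Schwarz inequality
$\|\cS[B_1B_2^*]\|^2\le\|\cS[B_1B_1^*]\|\,\|\cS[B_2B_2^*]\|$ holds in both norms. With
(\ref{rate}) it gives $\|\cS[G\cD G]\|_Q\le r\|\cD\|_Q$. Since $\cD_0=0$, we deduce
from (\ref{ito}), (\ref{cross}) and (\ref{gron}) that
\begin{equation}\label{Dsmall}
\|\cD_t\|\le\Lambda^C\lambda_*\tau_1/\tau_t .
\end{equation}
Next, by (\ref{ito}),
\[
F_t=F_0+\int_0^t\cS[GF_sG^*]\,ds+\mathcal E_t ,
\]
where $\mathcal E_t$ is the sum of two martingales of the form (\ref{cross}) and of
$2\Re\int_0^t\cS[G\cD GbG^*]\,ds$. By Cauchy-Schwarz and (\ref{apr}) the last
integrand has norm at most $\Lambda^C\|\cD\|/\tau$. Hence
$\|\mathcal E_t\|\le\Lambda^C\lambda_*\tau_1/\tau_t$. Let $\phi(t)$ be the least
$\phi\ge0$ such that $F_t\le2\lambda_*b+\phi Q$. By (\ref{rate}),
\[
\cS[GFG^*]\le2\lambda_*F+r\phi Q\le4\lambda_*^2b+(1+r)\phi Q .
\]
Using (\ref{H4}) for $F_0$ and then (\ref{gron}), we get
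\begin{equation}\label{Fsmall}
F_t\le2\lambda_*b+\Lambda^C\lambda_*\tau_1/\tau_t .
\end{equation}
The same bound holds for $F_t'$.

Finally, the drift of $\cG_t$ has norm at most $\Lambda^C\lambda_*\tau_1\tau^{-2}$, by
(\ref{apr}) and (\ref{Dsmall}). The coefficients $Y_j=-b^{1/2}GA_jGb^{1/2}$ of its
martingale part satisfy, by (\ref{Fsmall}),
\[
\sum Y_jY_j^*=b^{\frac12}GFG^*b^{\frac12}
\le2\lambda_*\|\cG\|^2+\Lambda^C\lambda_*\tau_1\tau^{-2},
\]
and similarly for $\sum Y_j^*Y_j$. As $\int_0^1\tau_1\tau^{-2}dt\le1$, Lemma \ref{mart}
gives $\|\cG_t-\cG_0\|\le\Lambda^C\lambda_*^{1/2}$ with high probability. It also gives
$\|X_t\|\le2L^{-\VE/8}$. If $C_*$ is large, these two bounds, (\ref{Dsmall}) and
(\ref{Fsmall}) show that (\ref{stop}) still holds at the stopping time. So the
process is never stopped. \cqfd

\medskip
We now put (\ref{goal}) into this framework. Set
\[
\Gamma=L^{\VE-1},\qquad\Theta=L^{2\VE-1}+|P_0|,\qquad\Pi=L^{2\VE-1}\Theta^{-1},
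\qquad\tau_1=\eta L^{1-2\VE},
\]
and write $\widetilde B=\Theta^{-1/2}B\,\Theta^{-1/2}$ and $e_x=\Theta^{-1/2}\Phi\delta_x$.
Then
\begin{equation}\label{tilde}
\widetilde{P-i\eta}=\widetilde P_0+\int w(x)\,e_xe_x^*\,dx-i\tau_1\Pi,
\end{equation}
and we have $|\widetilde P_0|+\Pi=1$ and $\int e_xe_x^*\,dx\le L$.

The term of index $z$ in $w$ is the product of $\psi_z(x)=\psi(x/k-z)$ and of a
stationary field with spectral density $\varrho(kz,\cdot)$, where
\[
\varrho(x,q)=\Gamma\mu^{\beta'+2-n}\,\Upsilon(q/\mu),\qquad
\mu=\mu(x)=k^{-1}\la x/k\ra^{\frac m2},
\]
and $\beta'=2-(1-\VE)(1+\frac2m)\in(1-\frac2m,2)$. Note that $\mu\le C$ for
$|x|\le C_0L$. We single out the modes which have neither a small frequency nor a
position near or beyond the turning surface $U=1$:
\[
\varrho_1=\varrho\,\big(1-\varphi(q/\kappa)\big)\big(1-\varphi((1-U)_+/\kappa)\big),
\qquad\varrho_0=\varrho-\varrho_1 .
\]
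In law $w=w^0+w^1$, where $w^0$, $w^1$ are independent Gaussian fields with
covariances
\[
\cC_i(x,y)=\sum_{|z|\le C_0R}\psi_z(x)\psi_z(y)\int e^{iq\cdot(x-y)}\varrho_i(kz,q)\,dq,
\qquad i=0,1 .
\]
Both $w^1$ and $\varrho_1(\cdot,q)$ are supported in
\[
\Omega=\{x:\ |x|\ge\kappa L,\ U(x)\le1-\kappa/2\},
\]
a set of volume $O(L^n)$. By (\ref{symb}),
\begin{equation}\label{rho1}
|\partial_x^\alpha\partial_q^{\alpha'}\varrho_1|
\le C_{\alpha\alpha'}\kappa^{-C(1+|\alpha|+|\alpha'|)}L^{-1-|\alpha|}.
\end{equation}
Since $\sum\psi_z^2=1$ and $k\ge R$, it follows that
\begin{equation}\label{cov}
|\cC_1(x,y)|+R\,\Big|\cC_1(x,y)-\int e^{iq\cdot(x-y)}\varrho_1(x,q)\,dq\Big|
\prec L^{-1}\la x-y\ra^{-n-1}.
\end{equation}
We put $X^i=\int w^i(x)e_xe_x^*\,dx$ and
\[
\cS_i[B]=\mathbb E\,X^iBX^i=\iint\cC_i(x,y)\,(Be_y,e_x)\,e_xe_y^*\,dxdy,
\qquad \cS=\cS_1 .
\]
A stationary field with spectral density $\varrho(q)$ is the image of a white noise
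by $(2\pi)^{n/2}\varrho(D)^{1/2}$. Expanding the white noises in a real orthonormal
basis we get $w^1=\sum g_jf_j$ and $X^1=\sum g_jA_j$, where
$A_j=\int f_j(x)e_xe_x^*\,dx$. Lemma \ref{flow} will be applied to $X=X^1$, with $X^0$
frozen.

The solution of $\Sigma=\cS[M]$ will be close to $\widetilde\sigma$, where $\sigma$ is
the function
\begin{equation}\label{sigma}
\sigma(x)=\int\frac{\varrho_1(x,q)\,dq}{|\xi-q|^2-p(x)^2-i0},
\qquad |\xi|=p(x):=(1-U(x))^{\frac12}.
\end{equation}
It is supported in $\Omega$ and does not depend on the direction of $\xi$. Write
$\sigma=\sigma_1+i\sigma_2$. Then $\sigma_2\ge0$ and
\begin{equation}\label{sig1}
|\sigma|\le C\Gamma,\qquad
|\partial^\alpha\sigma|\le C_\alpha\kappa^{-C(1+|\alpha|)}L^{-1-|\alpha|},
\end{equation}
\begin{equation}\label{sig2}
\sigma_2\ge\Gamma\nu^C\ \hbox{ on }\ \Omega_\nu=\{|x|\ge\nu L,\ U\le1-\nu\},
\quad\hbox{if }\kappa^{1/m}\le\nu\le c .
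\end{equation}
Indeed $\sigma=i\int_0^\infty e^{itp^2}\int\varrho_1e^{-it|\xi-q|^2}dq\,dt$, and the inner
integral is at most $C\Gamma\mu^{2-n}\min(\mu^n,t^{-n/2})$ in modulus. This gives the
first bound. The second follows from (\ref{rho1}) after the change of variables
$q=pq'$. For (\ref{sig2}), note that $\sigma_2$ is $\pi/(2p)$ times the integral of
$\varrho_1$ over the sphere $|\xi-q|=p$. On $\Omega_\nu$ we have $p,\mu\ge\nu^{m/2}$, and
we keep only the part of this sphere where $c\nu^{m/2}\le|q|\le2c\nu^{m/2}$.

The next lemma is proved by positive commutators. Its first part is the
stationary form of the $\frac1m$-smoothing effect.

\begin{lem}\label{comm}
There is $\alpha_0\in(0,\frac12]$ such that, if $\|u\|=1$ and
$\|(P_0-\sigma)u\|\le\gamma$ with $\gamma\ge1/L$, then

\noindent(i) $\int_{|x|\le r}|u|^2\le Cr\gamma$ for $r\ge\sqrt L$,

\noindent(ii) $\int_{U\ge1-\nu}|u|^2\le C\nu^{\alpha_0}L\gamma$ for $L^{-1/10}\le\nu\le1$.

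\noindent The same is true with $\sigma$ replaced by $0$, and then (i) holds for
every admissible potential in place of $U$.
\end{lem}

\head{Proof.}
We may assume $\gamma\le L^{-1/2}$ and $r\le cL$. Let $f=(P_0-\sigma)u$. Taking
$\Im(f,u)$, and $\Re(f,\omega u)$ with $\omega$ real, we find
$\int\sigma_2|u|^2\le\gamma$ and
\begin{equation}\label{en}
\int\omega|\nabla u|^2=\int\omega(1-U)|u|^2
+O\big(L^{-\frac12}\|\omega\|_\infty+\|\Delta\omega\|_\infty\big).
\end{equation}
For a real vector field $Y$ we have the identity
\begin{multline*}
2\int\sum_{j,l}\partial_jY_l\,\Re(\partial_lu\,\partial_j\bar u)
-\int\Big(Y\cdot\nabla(U-\sigma_1)+\tfrac12\Delta\dv Y\Big)|u|^2\\
=\Re\big(f+i\sigma_2u,\ 2Y\cdot\nabla u+(\dv Y)u\big).
\end{multline*}
We use it with
\[
Y_l=L\arctan(x_l/r)\qquad\hbox{and with}\qquad Y=-\vartheta\,\la x/L\ra^{-1}x,
\]
where $\vartheta=(\nu^2+(1-U)^2)^{-\alpha_0/2}$. In both cases
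$|Y|^2|1-U|\le CL^2$, $|Y|^2\le CL^{21/10}$, $|\dv Y|\le CL$, and $Y\cdot\nabla\sigma_1$
and $\Delta\dv Y$ are bounded. Applying (\ref{en}) to $\omega=|Y|^2$ and to
$\omega=\sigma_2|Y|^2$, whose Laplacians are $O(L)$, we get
$\int|Y|^2|\nabla u|^2\le CL^2$ and $\int\sigma_2|Y|^2|\nabla u|^2\le CL^2\gamma$. So the
right side of the identity is $O(L\gamma)$.

The first field now gives $\int_{|x|\le2r}|\nabla u|^2\le Cr\gamma$, and (i) follows
from (\ref{en}) with $\omega=\varphi(x/r)$.

For the second field we have $-Y\cdot\nabla U\ge c\vartheta-C$ and
\[
|\nabla Y|\le\omega:=C\vartheta\big(1+\alpha_0(\nu^2+(1-U)^2)^{-\frac12}\big),
\]
with constants independent of $\alpha_0$. By (\ref{en}),
$\int\omega|\nabla u|^2\le C+C\alpha_0\int\vartheta|u|^2$. If $\alpha_0$ is small we
conclude that $\int\vartheta|u|^2\le CL\gamma$. This proves (ii) on the set
$|1-U|\le\nu$. On the set $U\ge1+\nu$ the mass is $O(\nu^{-1}L^{-1/2})$, by (\ref{en})
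with $\omega=1-\varphi(2(U-1)_+/\nu)$. The case $\sigma=0$ is the same, and the proof
of (i) used only (\ref{adm}). \cqfd

\medskip
Decomposing the spectrum of $P_0$ dyadically we deduce, for the same $r$ and $\nu$,
\begin{equation}\label{loc}
\|{\bf 1}_{|x|\le r}\Theta^{-\frac12}\|^2\le Cr\log L,\qquad
\|{\bf 1}_{U\ge1-\nu}\Theta^{-\frac12}\|^2\le C\nu^{\alpha_0}L\log L .
\end{equation}
We shall also use
\begin{equation}\label{high}
\|B\Theta^{-\frac12}\|^2\le\|B\|\,\|B\Theta^{-1}\|,\qquad
\|(1-\Phi)\Theta^{-\frac12}\|\le C .
\end{equation}
The second inequality follows from the first, since $\|[\Phi,U]\|\le C/L$ gives
$\|(1-\Phi)u\|\le\|P_0(1-\Phi)u\|\le C\|\Theta u\|$.

We turn to kernel estimates, which concern only a fraction of one oscillation.

\begin{lem}\label{ker}
Let $U'$, $U''$ be admissible. Let $K_t(x,y)$ be the kernel of
$\Phi e^{-it(-\Delta+U'-1)}\Phi$ and let $K'_t$ be the analogous kernel for $U''$.
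There is $c_0>0$ such that the following holds for $0<|t|,|s|\le c_0L$.

\noindent(i) $|K_t(x,y)|\le C\min(L^{n\VE},|t|^{-n/2})$, and $K_t(x,y)$ is negligible if
$|x-y|\ge L^{2\VE}\la t\ra$.

\noindent(ii) Uniformly in $x',y'$, the operator with kernel
$K_t(x,y)K'_s(y+y',x+x')$ has norm $O(L^{n\VE})$ on $L^2$. If
$|\frac1t+\frac1s|\ge\frac1L$, its norm is $O(|t+s|^{-n/2})$.

\noindent(iii) Let $|x-y|\le CL$ and $1-U'(y)=p^2$ with $p\ge\kappa$. If $g$ is supported
in $|t|\le c_0\min(1,p)L$ and $|g(t)|+|tg'(t)|\le C\log(L/|t|)$ there for $t\neq0$, then
\[
\Big|\int g(t)K_t(x,y)\,dt\Big|\prec\la x-y\ra^{-\frac{n-1}2}.
\]
\end{lem}

\head{Proof.}
We use the following theorem of Fujiwara \cite{F1,F2}. Let $\mathcal V$ be real, with
$|\partial^\alpha\mathcal V|\le C_\alpha$ for $|\alpha|\ge2$. For small $t\ne0$ there is a
unique trajectory of $|\xi|^2+\mathcal V$ going from $y$ to $x$ in time $t$. If $S$ is
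its action, the kernel of $e^{-it(-\Delta+\mathcal V)}$ is $(4\pi it)^{-n/2}e^{iS}a$, where
$a$ is $C^1$ in $t$. All derivatives in $(x,y)$ of $a$, and those of order at least two
of $t^{-1}(S-|x-y|^2/4t)$, are bounded. The time interval and the bounds depend only
on the $C_\alpha$.

We apply this to $\mathcal V=L(U'(\sqrt L\,\cdot)-1)$ and scale back. For $|t|\le c_0L$
the kernel of $e^{-it(-\Delta+U'-1)}$ is $(4\pi it)^{-n/2}e^{iS}a$, with
\begin{equation}\label{fuj}
\begin{gathered}
|\partial_{x,y}^\alpha a|\le C_\alpha L^{-\frac{|\alpha|}2},\qquad
\Big|\nabla_{x,y}\Big(S-\frac{|x-y|^2}{4t}\Big)\Big|\le C\frac{|t|}L,\\
\Big|\partial_{x,y}^\alpha\Big(S-\frac{|x-y|^2}{4t}\Big)\Big|
\le C_\alpha\frac{|t|}L\,L^{-\frac{|\alpha|}2}\quad(|\alpha|\ge2).
\end{gathered}
\end{equation}
The bound on the gradient holds because $\nabla_xS$ and $-\nabla_yS$ are the final and
initial momenta, and $|\nabla U'|\le C/L$. The operator $\Phi$ is the convolution with
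a function which is bounded in $L^1$ and negligible outside the unit ball. Thus, up
to a negligible error, $K_t$ is a superposition, with bounded total mass, of
translates of the above kernel by vectors of length $O(1)$.

(i) The first bound is now clear. For the second, we integrate by parts in the
convolution in $y$. The gradient of $S$ is at least $|x-y|/4|t|$ and its higher
derivatives are $O(1/|t|)$, so each step gains a factor $CL^{-\VE}\min(1,|t|)$.

(ii) The first bound follows from Schur's test and the Cauchy-Schwarz inequality.
For the second we may drop $\Phi$. Put $\omega=\frac1t+\frac1s$ and take
$|\omega|^{-1/2}\le\sqrt L$ as unit of length. By (\ref{fuj}) the amplitude of the
product has bounded derivatives, and its phase has bounded derivatives of order at
least two and mixed Hessian $\pm\frac12I+O(c_0)$. Such oscillatory integral operators
are uniformly bounded on $L^2$, by the theorem of Asada and Fujiwara \cite{AF}. The
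norm is therefore $O(|ts\,\omega|^{-n/2})=O(|t+s|^{-n/2})$.

(iii) By (i) we may assume $|x-y|\ge1/\kappa$ and restrict the integral to
$|t|\ge t_0=L^{-3\VE}|x-y|$. We may also drop $\Phi$, and by symmetry take $t>0$. Let
$t_1=c_0\min(1,p)L$. We have to bound $\int_{t_0}^{t_1}g\,t^{-n/2}e^{iS}a\,dt$. Let
$\xi(t)=-\nabla_yS$ be the initial momentum. Then $\partial_tS=p^2-|\xi|^2$ and
$|\xi|+|\nabla_xS|\prec1$. The Schr\"odinger equation gives
\[
\partial_ta=-2\nabla_xS\cdot\nabla_xa-\big(\Delta_xS-\tfrac n{2t}\big)a+i\Delta_xa,
\qquad\hbox{so}\quad|\partial_ta|\prec L^{-\frac12}.
\]
The position $q(t,y,\xi)$ on the trajectory satisfies $\partial_\xi q=2t(I+O(c_0^2))$ and
$\partial_tq=2\xi+O(t/L)$. Differentiating $q(t,y,\xi(t))=x$ we find
\[
t\,\xi'(t)=-\xi+O(c_0|\xi|+c_0p).
\]
Hence $|\partial_t^2S|\prec1/t$, and $t\,\partial_t\log|\xi|\le-\frac12$ wherever
$|\xi|\ge p/2$. Since $|\xi(t_0)|>p$, there is at most one $t_*\in(t_0,t_1]$ with
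$|\xi(t_*)|=p$. If there is none we put $t_*=t_1$. In both cases
\[
|\partial_tS|\ge c\,p^2\min\big(1,|t-t_*|/t\big).
\]
The interval $|t-t_*|\le\sqrt{t_*}$ contributes $\prec t_*^{(1-n)/2}$. On its complement,
one integration by parts gives a bound $\prec t_0^{(1-n)/2}$. \cqfd

\medskip
We can now estimate the covariance operators. The energy shell contains about
$L^{n-1}$ states, so we normalize the Schatten norms by $|B|_p=L^{-(n-1)/p}\|B\|_p$.

\begin{lem}\label{S}
(i) We have $\|e_x\|\prec1$, $\tr\cS_i[I]\le L^C$, $\|\cS[I]\|\le L^{-\VE/2}$ and
$\|\cS_0[I]\|\le\kappa^c$.

\noindent(ii) The number $v$ defined in (\ref{H3}) satisfies $v^2\prec L^{-d}$.

\noindent(iii) For $B\ge0$ we have $\|\cS[B]\|\prec\sup_{x\in\Omega}(Be_x,e_x)$.

\noindent(iv) There is an integer $N_0=N_0(n,\theta)$ such that every composition
$\mathcal T$ of $N_0$ maps $B\mapsto\cS[B_1BB_2]$, with $\|B_1\|,\|B_2\|\prec1$, satisfies
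\[
\|\mathcal TB\|\prec L^\theta\min(|B|_1,|B|_2).
\]
\end{lem}

\head{Proof.}
Let $\rho\ge0$ be a Schwartz function with $\rho(0)>0$ and Fourier transform supported
in $[-1,1]$. For $t_1\le c_0L$ we have
\[
c\,(t_1^{-1}+|\lambda|)^{-1}\le\int_0^{t_1}\rho(s\lambda)\,ds=\int g(t)e^{-it\lambda}dt,
\]
where $g$ is supported in $|t|\le t_1$ and $|g|+|tg'|\le C\log(L/|t|)$ there. Hence
\begin{equation}\label{maj}
0\le\Phi\Theta^{-1}\Phi\le C\,\frac L{t_1}\int g(t)\,\Phi e^{-itP_0}\Phi\,dt .
\end{equation}
In this proof $K_t$ is the kernel associated with $U$.

(i) Take $t_1=c_0L$. Lemma \ref{ker} (i) gives $\|e_x\|\prec1$, and the bound on the
traces follows. For $0<\mu\le C$ the operator
$\int\varphi(q/\mu)e^{iq\cdot x}\Phi e^{-itP_0}\Phi e^{-iq\cdot x}dq$ has norm $O(\mu^n)$,
and also $O(|t|^{-n/2})$ by Schur's test. Since $n\ge3$, (\ref{maj}) gives
\[
\int\varphi(q/\mu)\,e^{iq\cdot x}\Phi\Theta^{-1}\Phi\, e^{-iq\cdot x}dq\le C\mu^{n-2}\log L .
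\]
Now $\cS_i[I]=\widetilde{\Phi \mathcal N_i\Phi}$, where
\[
\mathcal N_i=\sum_z\psi_z\Big(\int\varrho_i(kz,q)\,e^{iq\cdot x}\Phi\Theta^{-1}\Phi\,
e^{-iq\cdot x}dq\Big)\psi_z .
\]
We use the preceding bound with $\mu=\mu(kz)$ and, for the part $\varrho\,\varphi(q/\kappa)$
of $\varrho_0$, with $\min(\mu(kz),\kappa)$. Since $\beta'\ge1-\frac2m$, we obtain
\[
\mathcal N_1\le C\Gamma\log L,\qquad
\mathcal N_0\le C\Gamma\log L\,\big(\kappa^{1-\frac2m}+{\bf 1}_{U\ge1-3\kappa}\big).
\]
We conclude by $\Gamma\|\Theta^{-1}\|\le L^{-\VE}$, (\ref{loc}) and (\ref{high}).

(ii) Let $\sum|c_j|^2=1$ and $f=\sum c_jf_j$. Then $f=\sum\psi_zu_z$, where $\hat u_z$ is
supported in $|q|\ge\kappa$ and $\sum\|u_z\|^2\prec L^{-1}$. So $\|f\|^2\prec L^{-1}$, and
$\varphi(4D/\kappa)f$ is negligible. Using (\ref{maj}) with $t_1=\kappa^2L$ we get
\[
\Big\|\sum c_jA_j\Big\|_2^2=\tr\big(\bar f\,\Phi\Theta^{-1}\Phi\,f\,\Phi\Theta^{-1}\Phi\big)
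\prec\iint|g(t)g(s)I(t,s)|\,dtds,
\]
where $I(t,s)=\iint\bar f(x)K_t(x,y)K_s(y,x)f(y)\,dxdy$. Let $t'=\max(|t|,|s|)$. If
$t'\le\kappa^{-3}$ or $|t+s|\ge\kappa^2t'$, Lemma \ref{ker} (ii) gives
$|I|\prec L^{-1}\la t'\ra^{-n/2}$. These $(t,s)$ contribute $\prec L^{-d}$.

For the other $(t,s)$, $I$ is negligible. Indeed, by Lemma \ref{ker} (i) we may insert
the factor $\varphi((x-y)/(L^{3\VE}t'))$. On its support (\ref{fuj}) shows that the
gradient in $y$ of the sum of the two phases is
\[
\frac{y-x}2\Big(\frac1t+\frac1s\Big)+O\Big(\frac1{t'}+\frac{t'}L\Big)=O(L^{3\VE}\kappa^2),
\]
and that its derivatives of order $j\ge2$ are $O(\kappa^{2j})$. So the derivatives of
order $j$ in $y$ of the truncated kernel are $O(\kappa^{3j/2})$ for every $j$, while $f$
has frequencies at least $\kappa/4$ up to a negligible error.

(iii) Put $\rho_B(x)=(Be_x,e_x)$ and $\cR f=L^{-1}\int_\Omega f(x)e_xe_x^*\,dx$. If
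$B\ge0$, then $|(Be_y,e_x)|^2\le\rho_B(x)\rho_B(y)$. So (\ref{cov}) and Schur's test give
\begin{equation}\label{dom}
0\le\cS[B]\prec\cR\rho_B .
\end{equation}
Since $\|\cR f\|\le\|f\|_\infty$, this proves (iii).

(iv) Put $|f|_p=L^{-n/p}\|f\|_{L^p(\Omega)}$. For $p=1$ and $p=\infty$, and hence for all
$p$, we have $|\rho_B|_p\prec|B|_p$ and $|\cR f|_p\prec|f|_p$. Moreover (\ref{maj}) with
$t_1=\kappa^2L$, Lemma \ref{ker} (iii) and the Hardy-Littlewood-Sobolev inequality give
\[
|\cR f|_2^2\prec L^{-n-1}\iint\frac{|f(x)|\,|f(y)|}{|x-y|^{n-1}}\,dxdy
\le C|f|_{\frac{2n}{n+1}}^2 .
\]
Let $\iota$ be the piecewise linear function whose graph joins $(0,0)$,
$(\frac{n+1}{2n},\frac12)$ and $(1,1)$. By interpolation and (\ref{dom}),
\[
|\cS[B]|_q\prec|B|_p\qquad\hbox{if }\ 1/q=\iota(1/p).
\]
This holds for $B\ge0$, and so for all $B$ by writing $B$ as a combination of four
positive operators. The function $\iota$ is increasing and its iterates tend to $0$ on
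$[0,1)$. Choose $N_0$ such that the $N_0$-th iterate maps $1-\frac\theta{2n}$ below
$\frac\theta{2n}$. It remains to note that $|B|_p\le L^{\theta/2}|B|_1$ for
$\frac1p=1-\frac\theta{2n}$, and that $\|B\|\le L^{\theta/2}|B|_q$ for
$\frac1q\le\frac\theta{2n}$. \cqfd

\medskip
The last lemma shows that $\widetilde\sigma$ is a stable approximate solution of the
equation $\Sigma=\cS[M]$. Put
\[
M_0=(\widetilde P_0-i\tau_1\Pi-\widetilde\sigma)^{-1},\qquad
b_0=k^{-1}\int\chi_k(x)^2\,e_xe_x^*\,dx .
\]

\begin{lem}\label{ref}
(i) We have $\|\widetilde\sigma\|\le CL^{-\VE}$, and there is $\Lambda=L^{C\VE}\ge L^\VE$ with
$\Pi\le\Lambda\Im\widetilde\sigma+10^{-4}$. Hence $M_0$ exists and $\|M_0\|\le C\Lambda$.

\noindent(ii) $\|\cS[M_0]-\widetilde\sigma\|\prec L^{-1/8}+R^{-1}$.

\noindent(iii) $\big|\cS[M_0\,\cS[B]\,M_0]\big|_2\prec L^{-1/2}\|B\|$ for all bounded $B$.

\noindent(iv) $\|\cS[M_0b_0M_0^*+M_0^*b_0M_0]\|\prec R^{1-n}$ and
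$\|b_0^{1/2}(\Im M_0)\,b_0^{1/2}\|\le C$.
\end{lem}

\head{Proof.}
(i) The first bound comes from (\ref{sig1}). By (\ref{sig2}) and (\ref{loc}),
\[
L^{2\VE-1}\|u\|^2\le L^\VE\nu^{-C}(\sigma_2u,u)+CL^{2\VE}\nu^{\alpha_0}\log L\,(\Theta u,u).
\]
We take $\nu=L^{-3\VE/\alpha_0}$ and apply Lemma \ref{flow} (i).

For the other parts we first express the resolvent $F(\lambda)=(P_0-\sigma-\lambda)^{-1}$
through short times and real potentials. Let $\nu=L^{-c\VE}$ with $c$ small, and
$\gamma=L^{-1}\nu^{-\alpha_0/2}$. Suppose that $\|u\|=1$ and $\|(P_0-\sigma)u\|\le\gamma$. By
Lemma \ref{comm}, half of the mass of $u$ lies in $\Omega_\nu$. Then
$\frac12\Gamma\nu^C\le\int\sigma_2|u|^2\le\gamma$, which is false. The adjoint is treated
by complex conjugation. So $F$ is holomorphic and bounded by $L$ in the disc
$|\lambda|\le\gamma/2$, whose radius exceeds $1/L$ by a power of $L$. It is bounded by
$1/\eta\le L^2$ on the line $\Im\lambda=\eta$.

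Let $t_1=c_0L/4$ and write $\varphi(t)=\int\rho(\lambda)e^{it\lambda}d\lambda$. The function
$\rho$ has integral $1$ and its higher moments vanish. By Taylor's formula
$F(i\eta)-\int\rho(\lambda)F(i\eta+\lambda/t_1)\,d\lambda$ is negligible. In other words, up to
a negligible operator,
\begin{equation}\label{short}
F(i\eta)=i\int_0^\infty\varphi(t/t_1)\,e^{-\eta t}\,e^{-it(P_0-\sigma)}\,dt .
\end{equation}
Put $P^\zeta=P_0-\sigma_1-\zeta\sigma_2$. For $t\ge0$ the operator $e^{-itP^\zeta}$ is
holomorphic in $\zeta$ and is a contraction for $\Im\zeta\ge0$. Cauchy's formula gives,
for every integer $N\ge1$,
\begin{equation}\label{lloyd}
e^{-it(P_0-\sigma)}=\frac1{2\pi i}\int_\R e^{-itP^\zeta}
\Big(\frac{2i}{\zeta+i}\Big)^N\frac{d\zeta}{\zeta-i}.
\end{equation}
For $N=1$ the measure is the Cauchy law, and this is Lloyd's identity. The part
$|\zeta|>\sqrt L$ has norm $O(L^{-N/2})$. For $|\zeta|\le\sqrt L$ the potential
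$U-\sigma_1-\zeta\sigma_2$ is admissible, by (\ref{sig1}). Taking $N$ large, we may
therefore apply Lemma \ref{ker} under the integral signs to
\[
\fm(x,y)=(M_0e_y,e_x),
\]
which is the kernel of $\Phi F(i\eta)\Phi$ and is symmetric in $x,y$. In particular
$|\fm|\prec1$.

(ii) Let $x\in\Omega$ and $p=p(x)$. Since
$\|(U-U(x)-\sigma)e^{is\Delta}\Phi\delta_x\|\prec\la s\ra/L$, Duhamel's formula gives
\[
\big\|\big(e^{-it(P_0-\sigma)}-e^{-it(-\Delta-p^2)}\big)\Phi\delta_x\big\|\prec\la t\ra^2/L .
\]
We use this for $t\le L^{1/4}$, and the bound $Ct^{-n/2}$ on the kernels for
$t\ge L^{1/4}$. We find that $\fm(x,y)$ differs by $\prec L^{-1/8}$ from the kernel of
$\Phi^2(-\Delta-p^2-i0)^{-1}$. Now $\cS[M_0]=\widetilde{\Phi \mathcal N\Phi}$, where
$\mathcal N$ has kernel $\cC_1\fm$. By (\ref{cov}) and Schur's test,
\[
\|\mathcal N-\varsigma(x,D)\|\prec L^{-1}(L^{-\frac18}+R^{-1}),
\]
where
\[
\varsigma(x,\xi)=\int\frac{\varrho_1(x,q)\,\varphi(L^{-\VE}(\xi-q))^2}{|\xi-q|^2-p(x)^2-i0}\,dq .
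\]
This symbol is smooth, radial in $\xi$, and equal to $\sigma(x)$ when $|\xi|=p(x)$.
Since $p^2\ge\kappa/2$ on $\Omega$, we can write
$\varsigma-\sigma=(|\xi|^2+U-1)\varsigma'$, where $\varsigma'$ and its derivatives up to any
fixed order are $\prec L^{-1}$. Thus
\[
B:=\varsigma(x,D)-\sigma=\varsigma'(x,D)P_0+[U,\varsigma'(x,D)].
\]
By the Calder\'on-Vaillancourt theorem, $B$ and $\varsigma'(x,D)$ have norm $\prec L^{-1}$
and the commutator has norm $\prec L^{-2}$. So $\|B\Theta^{-1}\|\prec L^{-1}$, and
(\ref{high}) gives $\|\widetilde B\|\prec L^{-1/2}$. By (\ref{high}) again, removing the
two factors $\Phi$ around $\mathcal N$ costs $\prec L^{-1/2}$.

(iii) Let $\|B\|=1$. By (\ref{cov}),
$\cS[B]=\iint f_{y'}(y)\,e_ye_{y+y'}^*\,dydy'$, where $f_{y'}$ is supported in $\Omega$ and
$|f_{y'}|\prec L^{-1}\la y'\ra^{-n-1}$. For $B'=M_0\cS[B]M_0$ we have
\[
(B'e_{x+x'},e_x)=\iint\fm(x,y)\,\fm(y+y',x+x')\,f_{y'}(y)\,dydy' .
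\]
In (\ref{short}) only positive times occur. So Lemma \ref{ker} (ii) bounds the norm on
$L^2(\Omega)$ of the operator with kernel $\fm(x,y)\fm(y+y',x+x')$ by
\[
\kappa^{-C}\int_0^L\!\!\int_0^L\la t+s\ra^{-\frac n2}\,dtds\prec L^{\frac12}.
\]
Hence $\cS[B']=\iint f'_{x'}(x)\,e_xe_{x+x'}^*\,dxdx'$ with
$\|f'_{x'}\|_{L^2}\prec L^{(n-3)/2}\la x'\ra^{-n-1}$. Finally, for any $f$,
\[
\Big\|\int f(x)\,e_xe_{x+x'}^*\,dx\Big\|_2
\le\|\Theta^{-\frac12}\Phi f\|_2\,\|\Theta^{-\frac12}\|\prec L^{\frac12}\|f\|_{L^2}.
\]
So $\|\cS[B']\|_2\prec L^{(n-2)/2}$, which is (iii).

(iv) For $x\in\Omega$ and $y$ in the support of $\chi_k$, Lemma \ref{ker} (iii) gives
$|\fm(x,y)|^2\prec L^{1-n}$. Hence
\[
(M_0b_0M_0^*e_x,e_x)=k^{-1}\int\chi_k(y)^2|\fm(x,y)|^2dy\prec R^{1-n}.
\]
The same holds for $M_0^*b_0M_0$, and the first bound follows from Lemma \ref{S} (iii).

The second bound means that $\|\chi_k\Phi\,\Im F(i\eta)\,\Phi\chi_k\|\le Ck$. Enlarging the
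support of $\chi$ we may drop $\Phi$. By (\ref{short}) and (\ref{lloyd}) with $N=1$, up to
a negligible operator,
\[
\Im F(i\eta)=\int\frac{\rho_1(P^\zeta)\,d\zeta}{\pi(1+\zeta^2)},\qquad
\rho_1(\lambda)=\frac12\int_\R\varphi(t/t_1)\,e^{-\eta|t|-it\lambda}\,dt .
\]
Since $\eta\le1/L$, we have $|\rho_1(\lambda)|\le CL\la L\lambda\ra^{-2}$. The part
$|\zeta|>\sqrt L$ has norm $O(\sqrt L)=O(k)$. For the other $\zeta$, Lemma \ref{comm} (i)
gives $\|\chi_k{\bf 1}(|P^\zeta|\le\gamma)\|^2\le Ck\gamma$ when $\gamma\ge1/L$. Summing over
dyadic $\gamma$ we get $\|\chi_k\rho_1(P^\zeta)\chi_k\|\le Ck$. \cqfd

\head{End of the proof of Theorem \ref{T3}.}
By Lemmas \ref{mart} and \ref{S} (i) there is $c_1\in(0,1)$ such that
$\|X^0\|\le\kappa^{c_1}$ with high probability. We fix such an $X^0$ and put
$h=\widetilde P_0+X^0$. The first inequality in (\ref{H1}) holds, since
$|\widetilde P_0|+\Pi=1$. It remains to construct $\Sigma$ and $b$.

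Let $\cL B=\cS[M_0BM_0]$. By Lemmas \ref{ref} (iii) and \ref{S} (iv),
$\|\cL^{N_0+2}B\|\prec L^{\theta-1/2}\|B\|$. Therefore the norm
\[
\|B\|_*=\sum_{j=0}^{N_0+1}2^j\|\cL^jB\|
\]
satisfies $\|\cL B\|_*\le\frac12\|B\|_*$ and $\|B\|\le\|B\|_*\le\Lambda^C\|B\|$. On the closed
convex set
\[
\big\{\Sigma:\ \Im\Sigma\ge0,\ \|\Sigma-\widetilde\sigma\|_*\le\kappa^{c_1/2}\big\}
\]
consider $\Psi(\Sigma)=\cS[M]$, where $M=(h-i\tau_1\Pi-\Sigma)^{-1}$. On this set
\begin{equation}\label{close}
\|M-M_0\|\le C\Lambda^2\kappa^{c_1/2}.
\end{equation}
So the differential $B\mapsto\cS[MBM]$ of $\Psi$ has norm at most $\frac34$ for
$\|\cdot\|_*$. Moreover $\Im\Psi(\Sigma)\ge0$, and Lemma \ref{ref} (ii) gives
$\|\Psi(\widetilde\sigma)-\widetilde\sigma\|_*\le\Lambda^C\kappa^{c_1}$. Hence $\Psi$ is a
contraction of this set. Its fixed point $\Sigma$ satisfies (\ref{H1}), by Lemma
\ref{ref} (i), and (\ref{H2}) holds by Lemma \ref{S} (i). By (\ref{theta}),
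\begin{equation}\label{tau}
\tau_1\ge L^{2\theta-2\VE}\max(R^{1-n},L^{-d}),
\end{equation}
so (\ref{H3}) follows from Lemma \ref{S} (ii).

Next put $\cK B=\cS[MBM^*+M^*BM]$ and $b_j=\cK^jb_0\ge0$. By (\ref{loc}) and
(\ref{high}) we have $\|b_0\|\le C\log L$. By Lemma \ref{ref} (iv) and (\ref{close}) we have
$\|b_j\|\le\kappa^{c_1/3}$ for $1\le j\le N_0$. Since $\tr b_0\prec k^{n-1}$, that is
$|b_0|_1\prec R^{1-n}$, Lemma \ref{S} (iv) gives
\[
\|b_{N_0}\|\prec L^\theta R^{1-n}.
\]
We set $b=\sum_{j<N_0}\lambda_*^{-j}b_j$. Then $b_0\le b\le\Lambda$ and, by (\ref{tau}),
\[
\cK b\le\lambda_*b+\lambda_*^{1-N_0}\|b_{N_0}\|\le\lambda_*(b+\tau_1).
\]
This is (\ref{H4}).

We can now apply Lemma \ref{flow}. Let $G=(h+X^1-i\tau_1\Pi)^{-1}$. Since $b_0\le b$, we
have $\|b_0^{1/2}(G-M)b_0^{1/2}\|\le1$ with high probability, uniformly in $X^0$.
Together with (\ref{close}) and Lemma \ref{ref} (iv), this gives
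\[
\|b_0^{\frac12}(\Im G)\,b_0^{\frac12}\|\le C .
\]
By (\ref{tilde}) we have $(P-i\eta)^{-1}=\widetilde G$, so this inequality is (\ref{goal}).
Theorem \ref{T3} is proved. \cqfd

\end{document}
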